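\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sy}{\mathfrak{S}}

\title{Solution of the Garzoni--Gill problem on class numbers of primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $A$ be an almost simple group with socle $S$, and let $\kappa$ be the largest class number of a group between $S$ and $A$. We show that every group between $S^r$ and $A\wr\Sy_r$ has at most $\kappa^r$ conjugacy classes. If it permutes the factors transitively, it has $O(\kappa^r/r)$ classes, and this is best possible. This settles a problem of Garzoni and Gill on primitive permutation groups. The same argument gives $k(X\wr P)\le k(X)^r$ for every permutation group $P$ of degree $r$ and every finite group $X$ with $k(X)\ge3$. Finally, a primitive group of degree $n$ whose socle is a power of a non-abelian, non-alternating simple group has at most $n^{\log_911}$ classes. The exponent is optimal.
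\end{abstract}

\section{Introduction}

Bounds for the number $k(G)$ of conjugacy classes of a permutation group $G$ of degree $n$ go back to Kov\'acs and Robinson~\cite{KR}. After work of Liebeck and Pyber~\cite{LP}, Mar\'oti~\cite{Maroti} proved $k(G)\le3^{(n-1)/2}$ for $n\ge3$, and Garonzi and Mar\'oti~\cite{GM} proved $k(G)\le5^{(n-1)/3}$ for $n\ge4$. Primitive groups have far fewer classes: $k(G)\le n^6$ unless the socle is a product of alternating groups~\cite{Maroti}.

For primitive groups with non-abelian socle, Garzoni and Gill~\cite{GG} showed that $k(G)<n/2$, unless $G\le A\wr\Sy_r$ acts in product action and the almost simple group $A$ is of one of three kinds. It may act on subsets, it may act on the points of a projective space, or it may belong to a finite list. They obtained $k(G)<n^{1.9}$ for the second kind and $k(G)<n^{1.31}$ for the third. They also gave examples with $k(G)>n^{1.08}$, and posed the problem of deciding for which $A$ on the list one always has $k(G)=o(n)$ \cite[Question~1]{GG}.

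In this connection they asked whether $k(X\wr P)=O(k(X)^r)$ for transitive groups $P$ of degree $r$. For abelian $X$ this is a case of the \emph{non-coprime $k(GV)$-Problem} (see \cite{GT}). Bounds of this shape are known for symmetric groups $P$ (Olsson~\cite{Olsson}) and for cyclic groups (Schmid~\cite{Schmid}). The closest result that we know of is due to Hung, Mar\'oti and Mart\'inez Madrid~\cite{HMM}, who obtained $k(X\wr P)\le k(X)^r$ for semiprimitive $P$ when $r$ or $k(X)$ is large.

In this paper we answer both questions. The inequality $k(X\wr P)\le k(X)^r$ holds for all $P$ as soon as $k(X)\ge3$, and a factor of order $r$ can be saved if $P$ is transitive (Corollary~\ref{wreath}). A primitive group need not be a full wreath product, so we prove a version for subgroups (Theorem~\ref{main}). It shows that $k(G)=o(n)$ fails for exactly three groups on the list (Theorem~\ref{question}). We also replace the exponents $1.9$ and $1.31$ by the optimal value $\log_911=1.0913\ldots$ for non-alternating socles (Theorem~\ref{exponent}). Primitive groups with abelian socle are not treated, apart from Corollary~\ref{kGV}.

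The starting point is Sambale's extension of the $k(GV)$-Theorem to coprime automorphism groups of arbitrary finite groups~\cite{Sambale}. For a group with socle $S^r$, he multiplies three estimates: one for the classes of $S$, one for the outer automorphisms, and one for the group permuting the factors. Coprimality keeps the last two small enough. We use the same three ingredients without coprimality, but only for those commuting pairs of permutations which have few common fixed points. On such pairs there is enough room to absorb the permutation group. All other pairs are controlled by the point stabilizers, to which induction applies. Counting classes coset by coset is a standard device (see \cite{Gallagher,KR,Keller,FG}). The bounds quoted from \cite{Maroti,GM,GG} depend on the classification of the finite simple groups.

\section{Class numbers in wreath products}

All groups are finite. We use the inequality $k(G)\le k(N)k(G/N)$ for $N\unlhd G$ (see \cite{Gallagher}) without further mention. If $x$ and $y$ normalize a subgroup $N$ of some group, we put
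\[c_N(x,y):=\frac1{|N|}\bigl|\{(a,b)\in xN\times yN: ab=ba\}\bigr|.\]
This number depends only on the two cosets, and it vanishes unless they commute. A group $G$ contains $k(G)|G|$ commuting pairs. Hence for $N\unlhd G$ and $T:=G/N$ we have
\begin{equation}\label{pairs}
k(G)=\frac1{|T|}\sum_{s,t\in T}c_N(s,t).
\end{equation}
The first lemma is well known in various forms.

\begin{Lem}\label{fixed}
The number $c_N(x,y)$ is at most the number of characters in $\Irr(N)$ which are invariant under both $x$ and $y$. In particular, $c_N(x,y)\le k(N)$.
\end{Lem}
\begin{proof}
We may assume that $xy=yx$. An element $b\in yN$ commutes with $|\mathrm C_N(b)|$ elements of $xN$ if $x$ fixes the $N$-class of $b$, and with none otherwise. So $c_N(x,y)$ counts the $N$-classes in $yN$ which are fixed by $x$. This is the trace of $x$ on the space $Z$ of elements of $y\,\mathbb CN$ commuting with $N$.

Let $e_\theta\in\mathbb CN$ be the central idempotent of $\theta\in\Irr(N)$. Then $Z=\bigoplus_\theta Ze_\theta$. By Schur's Lemma, $Ze_\theta$ has dimension $1$ if $\theta$ is $y$-invariant, and is zero otherwise. The element $x$ permutes these lines as it permutes the characters, and it acts on every fixed line by a root of unity. The claim follows.
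\end{proof}

For the next two results we fix groups $M\unlhd Y$ and a real number $\kappa$ such that
\begin{equation}\label{hyp}
k(B)\le\kappa\quad\text{and}\quad 3k(B/M)\le\kappa\qquad\text{whenever }M\le B\le Y.
\end{equation}
We let $Y\wr\Sy_r$ act on $\{1,\ldots,r\}$ through $\Sy_r$.

\begin{Lem}\label{cosets}
Let $M^r\le N\le Y^r$, and let $x,y\in Y\wr\Sy_r$ normalize $N$. If $\langle x,y\rangle$ has $o$ orbits on $\{1,\ldots,r\}$, then $c_N(x,y)\le3^{o-r}\kappa^r$.
\end{Lem}
\begin{proof}
We use induction on $o$. Let $o=1$. Denote by $K_i$ the intersection of $N$ with the $i$-th factor of $Y^r$. Then $K:=K_1\times\ldots\times K_r$ is normalized by $N$, $x$ and $y$. Sorting the commuting pairs by their images modulo $K$ and applying Lemma~\ref{fixed} to $N/K$, we get
\[c_N(x,y)\le k(N/K)\max_{a\in xN,\ b\in yN}c_K(a,b).\]
Here $\langle a,b\rangle$ permutes the $K_i$ transitively. An irreducible character of $K$ fixed by $a$ and $b$ is therefore determined by its first factor. So Lemma~\ref{fixed} gives $c_K(a,b)\le k(K_1)\le\kappa$.

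The projection $N\to(Y/M)^{r-1}$ onto the last $r-1$ coordinates has kernel $K_1M^r\le K$. Thus $N/K$ is a quotient of a subgroup of $(Y/M)^{r-1}$. Such a subgroup has a normal series with $r-1$ factors, each of which embeds into $Y/M$. By \eqref{hyp}, $k(N/K)\le(\kappa/3)^{r-1}$, and the case $o=1$ is proved.

Now let $o>1$. Split $\{1,\ldots,r\}$ into an orbit $\Delta$ of $\langle x,y\rangle$ and its complement $\Delta'$. Let $N_1:=N\cap Y^\Delta$, and let $N_2$ be the projection of $N$ to $Y^{\Delta'}$. Then $|N|=|N_1||N_2|$, $M^\Delta\le N_1$ and $M^{\Delta'}\le N_2$. By induction, the commuting pairs in $xN\times yN$ have at most
\[|N_2|\,3^{o-1-|\Delta'|}\kappa^{|\Delta'|}\]
different projections to $Y\wr\mathrm{Sym}(\Delta')$. The pairs with a given projection lie in one set $aN_1\times bN_1$, and this set projects injectively to $(Y\wr\mathrm{Sym}(\Delta))^2$. By the case $o=1$, there are at most $|N_1|3^{1-|\Delta|}\kappa^{|\Delta|}$ of them. The product of the two bounds is $|N|3^{o-r}\kappa^r$.
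\end{proof}

\begin{Thm}\label{main}
Assume \eqref{hyp}, and let $M^r\le G\le Y\wr\Sy_r$. Then $k(G)\le\kappa^r$. If $G$ is transitive on $\{1,\ldots,r\}$, then also $k(G)\le160\kappa^r/r$.
\end{Thm}
\begin{proof}
We prove the first claim by induction on $r$. For $r=1$ it is part of \eqref{hyp}, so let $r\ge2$. If $G$ is intransitive, then $G\le(Y\wr\Sy_a)\times(Y\wr\Sy_b)$ with $a+b=r$ and $a,b\ge1$. Induction applies to the intersection of $G$ with the first factor and to the projection of $G$ to the second. Hence $k(G)\le\kappa^a\kappa^b=\kappa^r$.

Now let $G$ be transitive. Put $N:=G\cap Y^r$ and $T:=G/N\le\Sy_r$. For $s,t\in T$ let $f(s,t)$ be the number of common fixed points of $s$ and $t$. The stabilizer $G_i$ of a point $i$ is intransitive and contains $N$, so $k(G_i)\le\kappa^r$ by the previous paragraph. Applying \eqref{pairs} to every $G_i$ and using $|T:T_i|=r$, we obtain
\begin{equation}\label{average}
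\frac1{|T|}\sum_{s,t\in T}f(s,t)c_N(s,t)=\frac1{|T|}\sum_{i=1}^r|T_i|\,k(G_i)\le\kappa^r.
\end{equation}
The group $\langle s,t\rangle$ has at most $(r+f(s,t))/2$ orbits. So Lemma~\ref{cosets} yields
\begin{equation}\label{few}
c_N(s,t)\le3^{-(r-f(s,t))/2}\kappa^r.
\end{equation}

If $r=2$, then \eqref{pairs} and \eqref{few} give $k(G)\le\frac12(\kappa^2+3\cdot\kappa^2/3)=\kappa^2$. Let $r\ge3$. For every integer $f\ge0$ we have
\[\Bigl(1-\frac f3\Bigr)3^{-(r-f)/2}\le\frac23\cdot3^{-(r-1)/2};\]
only $f=0,1,2$ need to be checked. We write $1=f(s,t)/3+(1-f(s,t)/3)$ in each term of \eqref{pairs}. The first part is estimated by \eqref{average} and the second by \eqref{few}. Since $T$ has $k(T)|T|$ commuting pairs, the result is
\[k(G)\le\Bigl(\frac13+\frac23\cdot3^{-(r-1)/2}k(T)\Bigr)\kappa^r.\]
By Mar\'oti~\cite{Maroti}, $k(T)\le3^{(r-1)/2}$. Hence $k(G)\le\kappa^r$.

For the second claim we may now assume that $r>160$. By \eqref{average}, the pairs with $f(s,t)\ge r/100$ contribute at most $100\kappa^r/r$ to \eqref{pairs}. For the other pairs we use \eqref{few} and the bound $k(T)\le5^{r/3}$ from \cite{GM}. This gives
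\[\frac{k(G)}{\kappa^r}\le\frac{100}r+5^{r/3}3^{-99r/200}\le\frac{100}r+0.993^r\le\frac{160}r,\]
because $r\cdot0.993^r<53$ for all $r$.
\end{proof}

Taking $M=Y$ we obtain the answer to the question on wreath products.

\begin{Cor}\label{wreath}
Let $X$ be a group with $k(X)\ge3$, and let $P\le\Sy_r$. Then $k(X\wr P)\le k(X)^r$. If $P$ is transitive, then $k(X\wr P)\le160k(X)^r/r$.
\end{Cor}

The second bound has the right order of magnitude, since
\begin{equation}\label{lower}
k(X\wr C_r)\ge k(X)^r/r
\end{equation}
for every group $X$. The hypothesis $k(X)\ge3$ cannot be dropped. Indeed, let $X=C_2$ and $P=C_2\wr C_l\le\Sy_{2l}$. Then $X\wr P\cong D_8\wr C_l$ has at least $5^l/l$ classes, which is not $O(2^{2l})$.

By \cite[Theorem~1]{Sambale}, $k(X\rtimes H)\le|X|$ for every coprime automorphism group $H$ of a group $X$. So Theorem~\ref{main} applies with $M=X$, $Y=X\rtimes H$ and $\kappa=|X|$ in the following situation.

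\begin{Cor}\label{kGV}
Let $H\le\Aut(X)$ with $(|H|,|X|)=1$, and suppose that every subgroup of $H$ has at most $|X|/3$ classes. If $X^r\le G\le(X\rtimes H)\wr\Sy_r$, then $k(G)\le|X|^r$. In particular, $k(V\rtimes P)\le|V|$ for every faithful permutation module $V$ of a group $P$ over a finite field with at least three elements.
\end{Cor}

No coprimality is required of the permutation group here.

\section{Primitive groups with non-abelian socle}

For an almost simple group $A$ with socle $S$ we define
\[\kappa(A):=\max\{k(B):S\le B\le A\}.\]
We first show that the outer automorphisms never violate \eqref{hyp}.

\begin{Lem}\label{outer}
If $B$ is almost simple with socle $S$, then $k(B)\ge3k(B/S)$.
\end{Lem}
\begin{proof}
The only non-solvable group with at most five classes is $\mathfrak A_5$ (see \cite[Note~A]{Burnside}). This settles the case $|B/S|\le2$. So let $|B/S|>2$. Then $S$ is of Lie type, where we regard $\mathfrak A_6$ as $\PSL(2,9)$. By Gallagher's Theorem, every character in $\Irr(S)$ which extends to $B$ lies under exactly $k(B/S)$ irreducible characters of $B$.

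By Malle~\cite[Theorems~2.4 and 2.5]{Malle}, a unipotent character of $S$ extends to its inertia group in $\Aut(S)$. Moreover, the trivial and the Steinberg character are invariant. So is the unipotent character labelled by the reflection character of the Weyl group if $S$ is untwisted, and so is every unipotent character if $S$ is twisted. Unless $S\cong\PSL(2,q)$, this provides three characters which extend to $B$, and we are done.

Let $S=\PSL(2,q)$ with $q=p^f$. Then $B/S$ is abelian, of order $e$ say. The trivial and the Steinberg character account for $2e$ characters of $B$. It suffices to find $e$ further $B$-orbits on $\Irr(S)$.

If $p=2$, then $e\le f$. The other $q-1$ characters form at least $\lceil(q-1)/f\rceil\ge f$ orbits.

If $p$ is odd, then $e$ divides $2f$ and $f\ge2$. There are two further characters which are swapped by $\PGL(2,q)$, and $(q-3)/2$ which are fixed by it. They form at least $1+(q-3)/(2f)$ orbits. This number is at least $e$ unless $B=\PGaL(2,9)$ or $B=\PGaL(2,27)$. These two groups have $13\ge3\cdot4$ and $23\ge3\cdot6$ classes respectively.
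\end{proof}

By Lemma~\ref{outer}, condition \eqref{hyp} holds for $M=S$, $Y=A$ and $\kappa=\kappa(A)$. Thus Theorem~\ref{main} gives the following non-coprime counterpart of the estimate for characteristically simple groups in \cite{Sambale}.

\begin{Thm}\label{simple}
Let $A$ be almost simple with socle $S$, and let $S^r\le G\le A\wr\Sy_r$. Then $k(G)\le\kappa(A)^r$. If $G$ permutes the $r$ factors transitively, then $k(G)\le160\kappa(A)^r/r$.
\end{Thm}

By \eqref{lower}, this determines the largest class number of a transitive group of this form up to an absolute constant factor, for every $A$ and every $r$.

We now recall \cite[Theorems~1.1 and 1.2]{GG}. Let $G$ be a primitive group of degree $n$ with socle $S^r$, where $S$ is non-abelian simple. If $k(G)\ge n/2$, then $S^r\le G\le A\wr\Sy_r$ acts in product action and $n=m^r$. Here $A$ is an almost simple primitive group of degree $m$ with socle $S$, and up to isomorphism of actions one of the following holds:
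\begin{enumerate}
\item[(A)] $A$ is an alternating or symmetric group acting on the subsets of a fixed size.
\item[(B)] $\PSL(d,q)\le A\le\PGaL(d,q)$ acts on the $m=(q^d-1)/(q-1)$ points of the projective space.
\item[(C)] $A$ is one of the groups in \cite[Table~1]{GG}.
\end{enumerate}
For $r=1$, the group $G$ itself is of type (A), (B) or (C).

The socles and degrees occurring in (C) are listed below. The number $k_{\max}$ is the largest class number in \cite[Table~1]{GG} for the given socle.
\[
\begin{array}{lll|lll}
S&m&k_{\max}&S&m&k_{\max}\\\hline
M_{11}&11,12&10&\operatorname{PSU}(3,3)&28&16\\
M_{12}&12&15&\operatorname{PSU}(4,3)&112&61\\
M_{22}&22&21&\operatorname{PSp}(4,3)&27,36,40,45&25\\
M_{23}&23&17&\Sp(6,2)&28,36&30\\
M_{24}&24&26&\Sp(8,2)&120,136&81\\
\mathfrak A_7&15&9&\Omega^+(8,2)&120&67\\
\mathfrak A_8&35&22&\Omega^-(8,2)&119&60\\
\PSL(2,11)&11&8&&&
\end{array}
\]
In each of these actions $S$ itself is primitive, and the action is not of type (A) or (B). So a group $B$ with $S\le B\le A$ either satisfies $k(B)<m/2$ or appears in \cite[Table~1]{GG}. As $k_{\max}\ge m/2$ throughout, we conclude that
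\begin{equation}\label{table}
\kappa(A)\le k_{\max}\qquad\text{in case (C)}.
\end{equation}
The next theorem answers \cite[Question~1]{GG}. As in the result just quoted, the groups $G$ under consideration have socle $S^r$.

\begin{Thm}\label{question}
Let $A$ be a group of type {\rm(C)} with degree $m$ and socle $S$. Let $G\le A\wr\Sy_r$ be primitive of degree $n=m^r$ with socle $S^r$. If $(A,m)$ is not one of
\[(M_{12},12),\qquad(M_{24},24),\qquad(\Sp(6,2),28),\]
then $k(G)\le(21/22)^rn$. In particular, $k(G)=o(n)$ as $r\to\infty$. In the three excluded cases, the primitive groups $G=A\wr C_r$ satisfy $k(G)/n\to\infty$.
\end{Thm}
\begin{proof}
Outside the three excluded cases, the table shows that $k_{\max}/m\le21/22$. So the first claim follows from Theorem~\ref{simple} and \eqref{table}. In the excluded cases $A=S$ and $k(A)=k_{\max}>m$, and the second claim follows from \eqref{lower}.
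\end{proof}

\section{The optimal exponent}

In this section we put $\gamma:=\log_911$. By Theorem~\ref{simple}, the best exponent for primitive groups is decided by the almost simple ones. It remains to examine type (B).

\begin{Lem}\label{linear}
Let $\PSL(d,q)\le B\le\PGaL(d,q)$, where $\PSL(d,q)$ is simple and not isomorphic to an alternating group. Then $k(B)\le m^\gamma$ for $m:=(q^d-1)/(q-1)$.
\end{Lem}
\begin{proof}
Write $[d]_q:=(q^d-1)/(q-1)$. The following facts can be found in \cite[Section~3.2]{FG}. We have $k(\GL(d,q))<q^d$, and Macdonald's formula states that
\[k(\PGL(d,q))=\frac1{q-1}\sum_{i\mid(d,q-1)}\varphi(i)k(\GL(d/i,q)).\]
Furthermore, a subgroup of index $j$ in $\PGL(d,q)$ containing $\PSL(d,q)$ has at most $(q^{d-1}+5q^{d-2})/j$ classes.

The formula gives $k(\PGL(2,q))=q+(2,q-1)$ and $k(\PGL(3,q))\le[3]_q+(3,q-1)-1$. For $d\ge4$ it gives $k(\PGL(d,q))\le[d]_q\bigl(1+\frac{q-2}{q^2+1}\bigr)$. Hence
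\begin{equation}\label{pgl}
k(\PGL(d,q))\le\tfrac98[d]_q\qquad\text{unless }(d,q)\in\{(2,3),(2,5)\}.
\end{equation}

Let $B_0:=B\cap\PGL(d,q)$ and $j:=|\PGL(d,q):B_0|$, so that $j$ divides $(d,q-1)$. If $j\ge2$, then $q\ge3$ and $k(B_0)\le(q^{d-1}+5q^{d-2})/2\le m$. In all cases $k(B_0)\le9m/8\le m^\gamma$.

The group $B/B_0$ is cyclic, of order $e$ say. Suppose that $s,t\in B/B_0$ generate the subgroup of order $i>1$. Write $q=q_i^i$, and let $u$ be the generator of this subgroup which induces the $q_i$-th power map on the field. By Lemma~\ref{fixed} and Brauer's Permutation Lemma, $c_{B_0}(s,t)\le c_{B_0}(u,1)=c_{B_0}(1,u)$. Enlarging the two cosets of $B_0$ to cosets of $\PGL(d,q)$, we obtain
\[c_{B_0}(s,t)\le j\,c_{\PGL(d,q)}(1,u)=j\,k(\PGL(d,q_i)).\]
The last equality is Shintani descent (see \cite[Section~2]{FG}): the $\PGL(d,q)$-classes in the coset of $u$ correspond bijectively to the classes of $\PGL(d,q_i)$.

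A cyclic group of order $i$ has $\varphi(i)\psi(i)$ generating pairs, where $\psi(i):=i\prod_{p\mid i}(1+1/p)$. So \eqref{pairs} yields
\begin{equation}\label{field}
k(B)\le\frac1e\Bigl(k(B_0)+j\sum_{1<i\mid e}\varphi(i)\psi(i)k(\PGL(d,q_i))\Bigr).
\end{equation}
Since $\sum_{i\mid e}\varphi(i)=e$, it follows that $k(B)\le9m/8\le m^\gamma$ provided that
\begin{equation}\label{cond}
(d,q-1)\,\psi(i)\,k(\PGL(d,q_i))\le m\qquad\text{for all }1<i\mid e.
\end{equation}

For $d=2$, condition \eqref{cond} reads $\psi(i)(q_i+1)\le q_i^i+1$ if $q$ is even, and $2\psi(i)(q_i+2)\le q_i^i+1$ if $q$ is odd. As $q\ne4,9$, it can only fail for $q\in\{8,16,25,27,49\}$. In these cases \eqref{field} gives the following bounds for $e>1$.
\[
\begin{array}{c|ccccc}
q&8&16&25&27&49\\\hline
k(B)\le&11&17&34&36&52\\
\lfloor m^\gamma\rfloor&11&22&35&37&71
\end{array}
\]

For $d\ge3$ it suffices by \eqref{pgl} to show that $[d]_q/[d]_{q_i}\ge\frac98(d,q-1)\psi(i)$. The left side equals $(q_i^d+1)/(q_i+1)$ if $i=2$, and it exceeds $q_i^{(i-1)(d-1)}/2$ in general. So the inequality holds unless $(d,q)=(3,4)$. In that case $m=21$ and we may assume that $e=2$. If $j=1$, then \eqref{field} gives $k(B)\le(22+3\cdot6)/2=20$. If $j=3$, then $k(B)\le2k(\PSL(3,4))=20$.
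\end{proof}

\begin{Thm}\label{exponent}
Let $G$ be a primitive permutation group of degree $n$ with socle $S^r$, where $S$ is a non-abelian simple group which is not an alternating group. Then
\[k(G)\le n^{\log_911}.\]
The exponent cannot be lowered, even for large $n$.
\end{Thm}
\begin{proof}
We may assume that $k(G)\ge n/2$. Then $S^r\le G\le A\wr\Sy_r$ and $n=m^r$, where $A$ is of type (B) or (C). In the first case $\kappa(A)\le m^\gamma$ by Lemma~\ref{linear}. In the second case the same holds by \eqref{table}, since $15<12^\gamma$, $26<24^\gamma$ and $30<28^\gamma$, while $k_{\max}<m$ for all other entries. Now Theorem~\ref{simple} gives $k(G)\le\kappa(A)^r\le n^\gamma$.

The group $\PGaL(2,8)$ has degree $9$ and $11$ classes, so it attains the bound. By \eqref{lower}, the primitive groups $\PGaL(2,8)\wr C_r$ of degree $n=9^r$ have at least $n^\gamma/r$ classes.
\end{proof}

Alternating socles have to be excluded, since the number $p(d)$ of classes of $\Sy_d$ grows faster than any power of $d$. If $S=\mathfrak A_d$ with $d\ne6$, then $\kappa(\Sy_d)=p(d)$ by \cite[Section~2]{FG}. So Theorem~\ref{simple} gives $k(G)=O(p(d)^r/r)$ for primitive groups $G$ with socle $S^r$ in product action, and $\Sy_d\wr C_r$ shows that this is again best possible.

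\end{document}
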